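# An elementary proof of the Musso–Nicolodi classification of conformal strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musso and Nicolodi proved that the closed critical curves of conformal arclength with non-constant conformal curvatures are classified by the rational points of an explicit plane domain. We give a short proof using calculus and linear algebra. Both periods of a critical curve are expressed through one function that is visibly decreasing in each of its two variables. Inverting the period map then amounts to finding the fixed point of a decreasing function on an interval.

## 1. The theorem

The conformal arclength of a space curve with curvature $\kappa$ and torsion $\tau$ is the Möbius-invariant integral $\int(\kappa_s^2+\kappa^2\tau^2)^{1/4}ds$. A curve is *generic* if the integrand never vanishes. A *conformal string* is a closed generic critical curve of this functional whose conformal curvatures are not constant. Two strings are *equivalent* if a Möbius transformation, of either orientation, maps the image of one onto the image of the other.

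Put
$$\Sigma=\{(a,b): a>b>0,\ ab>1\},\qquad 
\Omega=\{(q_1,q_2): q_1>\tfrac12,\ q_2>0,\ q_1^2+q_2^2<\tfrac12\}.$$
For $(a,b)\in\Sigma$, define $\mu>\nu>0$ by the polynomial identity
$$(z-a)(z-b)=1+(z-\mu^2)(z-\nu^2). \tag{1}$$
Then $\nu^2<b<a<\mu^2$. Let $k=k_{a,b}$ be the solution of $k''=k(a+b-2k^2)$ with $k(0)=\sqrt a$ and $k'(0)=0$. It satisfies
$$k'^2=(a-k^2)(k^2-b). \tag{2}$$
Thus $k$ is even and oscillates between $\sqrt a$ and $\sqrt b$, with some least period $\omega$. In Jacobi's notation, which we shall not need, $k=\sqrt a\,\mathrm{dn}(\sqrt a\,t,1-b/a)$. Set
$$\Theta_1(t)=\int_0^t\frac{\mu\,du}{\mu^2-k(u)^2},\qquad \Theta_2(t)=\int_0^t\frac{\nu\,du}{\nu^2-k(u)^2},$$
$$w_1=\sqrt{\mu^2-k^2}\,e^{i\Theta_1},\qquad w_2=\sqrt{k^2-\nu^2}\,e^{i\Theta_2}.$$
The *period map* $q=(q_1,q_2):\Sigma\to\mathbb R^2$ is
$$q_1=\frac1{2\pi}\int_0^\omega\frac{\mu\,dt}{\mu^2-k^2},\qquad 
q_2=\frac1{2\pi}\int_0^\omega\frac{\nu\,dt}{k^2-\nu^2}.$$

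**Theorem 1** (Musso–Nicolodi [MN, Theorems A, B, C]).

**(A)** *The equivalence classes of conformal strings are in bijection with the rational points of $\Omega$.*

**(B)** *Each rational $q\in\Omega$ is the image of a unique $(a,b)\in\Sigma$, and the corresponding class is represented by*
$$\gamma_q=\frac{\sqrt2\,\big(\mu\operatorname{Re}w_2,\ \mu\operatorname{Im}w_2,\ \nu\operatorname{Im}w_1\big)}{\sqrt{\mu^2-\nu^2}\,k+\nu\operatorname{Re}w_1}.$$

**(C)** *Let $n$ be the least common denominator of $q_1$ and $q_2$. The symmetry group of the oriented curve $\gamma_q$ is cyclic of order $n$. The linking numbers of $\gamma_q$ with the circle $\{x^2+y^2=2,\ z=0\}$, oriented counterclockwise, and with the $z$-axis, oriented downward, are $nq_1$ and $nq_2$.*

The word "oriented" in (C) is absent from the statement in [MN], but it is needed. The group of all Möbius transformations preserving the image of $\gamma_q$ is dihedral of order $2n$, as we also prove.

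The main difficulty lies in the following result, which is Theorem 3.1 of [MN].

**Theorem 2.** *The period map is a real-analytic diffeomorphism of $\Sigma$ onto $\Omega$.*

### Previous work

Musso [M1] found the Euler–Lagrange equations and integrated them. Magliaro, Mari and Rigoli [MMR] extended this to higher dimensions. Theorem 1 was announced in [M2] and proved in [MN], which contains the only proof I know.

That proof writes $q_1$ and $q_2$ as elliptic integrals of the third kind. It obtains their four partial derivatives by computer algebra, and finds the signs of these and of the Jacobian from inequalities for the complete integrals $K$ and $E$. It determines the image from the behaviour at the boundary and at infinity. For injectivity, it first shows that two families of level curves are connected. The fact that no string has $ab\le1$ is quoted from the case-by-case integration in [M1].

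Analogues of Theorem 2 are known in CR geometry [MS] and for spacelike curves in the Einstein universe [M3, Theorem 3.6]. In [M3] the image is linearly equivalent to $\Omega$, and injectivity is deduced directly from monotonicity in suitable coordinates.

### What is new

The proof of Theorem 2 is new. It rests on the formula
$$q=\big(\tfrac12+G(\mu,\mu\nu),\ \tfrac12-G(\nu,\mu\nu)\big),$$
where the integrand of $G$ is decreasing in both arguments. One scalar equation then gives injectivity and surjectivity together, and the Jacobian is a sum of three positive terms. No special functions, computer algebra or level curves are needed.

We also shorten the passage from Theorem 2 to Theorem 1. A single direct computation (Lemma 5) replaces the momentum map and the case analysis.

No lemma of [MN] is used, nor is the integration in [M1]. The geometric inputs are the classical conformal Frenet frame and the Euler–Lagrange equations. Both are stated in Section 3, and the latter are rederived in the appendix.

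## 2. Proof of Theorem 2

By (1), $a+b=\mu^2+\nu^2$ and $ab=1+\mu^2\nu^2$, so $(a-b)^2=(\mu^2-\nu^2)^2-4$. Hence $(a,b)\mapsto(\mu,\nu)$ is a real-analytic diffeomorphism of $\Sigma$ onto
$$D=\{(\mu,\nu)\in(0,\infty)^2:\ \mu^2-\nu^2>2\}.$$

For $x,p\ge0$ define
$$G(x,p)=\frac1\pi\int_0^\infty\frac{ds}{(1+s^2)\sqrt{1+(1+s^2)(p^2+x^4s^2)}}.$$
The following properties can be read off from the integrand, using dominated convergence.

* $G$ is continuous, positive and strictly decreasing in each variable.
* $G(0,0)=\frac12$, and $G\to0$ when $x\to\infty$ or $p\to\infty$.
* On $(0,\infty)^2$, $G$ is real-analytic, with $G_x<0$ and $G_p<0$.

For the last property, note that the integrand is holomorphic in $(x,p)$ and bounded by $(1+s^2)^{-1}$ wherever $x^4$ and $p^2$ have positive real part. This gives analyticity and permits differentiation under the integral sign.

For any $\mu,\nu>0$ and $x\in\{\mu,\nu\}$, the substitution $r=xs$ gives
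$$G(x,\mu\nu)=\frac1\pi\int_0^\infty\frac{x\,dr}{(x^2+r^2)\sqrt{1+(r^2+\mu^2)(r^2+\nu^2)}}. \tag{3}$$
We shall also use the elementary integral
$$\frac1\pi\int_0^\infty\frac{x\,dr}{(x^2+r^2)(y^2+r^2)}=\frac1{2y(x+y)}\qquad(x,y>0). \tag{4}$$

**Lemma 3.** *On $D$ we have $q_1=\frac12+G(\mu,\mu\nu)$ and $q_2=\frac12-G(\nu,\mu\nu)$.*

*Proof.* Let $z\notin[b,a]$ be real. Substituting $u=k^2$ on each half-period and using (2), we get
$$\frac1\pi\int_0^\omega\frac{k\,dt}{|k^2-z|}
=\frac1\pi\int_b^a\frac{du}{|u-z|\sqrt{(a-u)(u-b)}}
=\frac1{\sqrt{(z-a)(z-b)}}. \tag{5}$$
The second integral is evaluated by putting $u=a\cos^2\phi+b\sin^2\phi$. By (1), the right side equals $1$ for $z=\mu^2$ and for $z=\nu^2$. Since
$$\frac{\mu}{\mu^2-k^2}=\frac{k}{\mu^2-k^2}+\frac1{\mu+k},\qquad
\frac{\nu}{k^2-\nu^2}=\frac{k}{k^2-\nu^2}-\frac1{\nu+k},$$
it follows that
$$q_1=\frac12+\frac1{2\pi}\int_0^\omega\frac{dt}{\mu+k},\qquad
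q_2=\frac12-\frac1{2\pi}\int_0^\omega\frac{dt}{\nu+k}.$$
Now apply (4) with $y=k(t)$ and exchange the order of integration, the integrand being positive:
$$\frac1{2\pi}\int_0^\omega\frac{dt}{x+k}
=\frac1\pi\int_0^\infty\frac{x}{x^2+r^2}\left(\frac1\pi\int_0^\omega\frac{k\,dt}{k^2+r^2}\right)dr .$$
By (5) and (1) with $z=-r^2$, this is the right side of (3). ∎

The formula of Lemma 3 makes sense on the whole quadrant, and we invert it there.

**Lemma 4.** *The map $T(\mu,\nu)=\big(G(\mu,\mu\nu),\,G(\nu,\mu\nu)\big)$ is a real-analytic diffeomorphism of $(0,\infty)^2$ onto $(0,\frac12)^2$.*

*Proof.* The values of $T$ lie in $(0,\frac12)^2$. Fix $(g_1,g_2)$ in this square, and define $p_*>0$ by $G(0,p_*)=\max(g_1,g_2)$.

For $0\le p\le p_*$, the equation $G(x,p)=g_j$ has a unique solution $x_j(p)\ge0$. The function $x_j$ is decreasing. It is continuous because it is bounded and has closed graph. The product $x_1x_2$ is positive at $p=0$ and zero at $p=p_*$. Hence the equation
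$$x_1(p)\,x_2(p)=p \tag{6}$$
has exactly one solution, and this solution lies in $(0,p_*)$. It gives a preimage $(x_1(p),x_2(p))$ of $(g_1,g_2)$.

Conversely, let $T(\mu,\nu)=(g_1,g_2)$ and put $p=\mu\nu$. Then $G(0,p)>\max(g_1,g_2)$, so $p<p_*$. Therefore $(\mu,\nu)=(x_1(p),x_2(p))$, and $p$ solves (6). Thus $T$ is bijective.

Let $(A_1,B_1)$ and $(A_2,B_2)$ be the gradients of $G$ at $(\mu,\mu\nu)$ and $(\nu,\mu\nu)$. All four numbers are negative, so
$$\det dT=\det\begin{pmatrix}A_1+\nu B_1&\mu B_1\\ \nu B_2&A_2+\mu B_2\end{pmatrix}
=A_1A_2+\mu A_1B_2+\nu A_2B_1>0 .$$
The inverse function theorem completes the proof. ∎

By Lemmas 3 and 4, $q$ extends to a real-analytic diffeomorphism of the quadrant onto the square $S=(\frac12,1)\times(0,\frac12)$. It remains to identify $q(D)$.

The boundary of $D$ in the quadrant is the hyperbola $\mu^2=c+1$, $\nu^2=c-1$, with $c>1$. On it, the square root in (3) equals $r^2+c$. For $x\in\{\mu,\nu\}$ we have $|x^2-c|=1$, so (4) gives
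$$G(x,\mu\nu)=\frac1{2\sqrt c\,(x+\sqrt c)}=\frac{|x-\sqrt c|}{2\sqrt c},
\qquad\text{whence}\qquad
q=\tfrac12\Big(\sqrt{1+1/c},\ \sqrt{1-1/c}\Big).$$
The hyperbola is therefore mapped onto the whole arc $S\cap\{|q|^2=\frac12\}$.

Consequently $q(D)$ is a connected component of the complement of this arc in $S$. The component inside the circle is $\Omega$. Finally, the point $(\mu,\mu^{-2})$ lies in $D$ for large $\mu$. As $\mu\to\infty$, its image tends to $(\frac12,0)$, which is inside the circle. Hence $q(D)=\Omega$, and Theorem 2 is proved. ∎

## 3. Proof of Theorem 1

### Standard facts

We work in $S^3=\mathbb R^3\cup\{\infty\}$, viewed as the projectivized light cone of $\mathbb R^{4,1}$. Möbius transformations are then the time-orientation-preserving Lorentz transformations. A *frame* is a positively oriented basis $F=(F_0,\dots,F_4)$ in which $F_1,F_2,F_3$ are orthonormal, and $F_0,F_4$ are future null vectors orthogonal to them with $(F_0,F_4)=-1$.

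**Frenet equations** ([S, CSW, M1]). A generic curve $\gamma$, parametrized by conformal arclength $t$, has a unique frame field such that $\gamma=[F_4]$ and
$$F_4'=F_1,\quad F_1'=F_0+hF_4,\quad F_0'=hF_1+F_2,\quad F_2'=F_4-kF_3,\quad F_3'=kF_2. \tag{7}$$
The functions $k$ and $h$ are its *conformal curvatures*. Any two smooth functions are the curvatures of a generic curve, which is unique up to an orientation-preserving Möbius transformation.

An orientation-reversing Möbius transformation replaces $(k,h)$ by $(-k,h)$, as one sees by changing the sign of $F_3$. Reversing the direction of the curve leaves the curvatures at each point unchanged, as one sees by changing the signs of $F_1$ and $F_2$.

**Euler–Lagrange equations** ([M1]; see the appendix). The curve is critical if and only if, for some constant $C$,
$$h=C-\tfrac32k^2,\qquad k''=2k(C-k^2). \tag{8}$$
In particular, critical curves are real-analytic in $t$. For $(a,b)\in\Sigma$, let $\gamma_{a,b}:\mathbb R\to S^3$ be a critical curve with $k=k_{a,b}$ and $2C=a+b$.

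### Solving the Frenet equations

Let $\gamma$ be any critical curve with non-constant curvatures. Then $k$ is not constant, and (8) integrates to (2) for some constants $a,b$ with $a+b=2C$. These are real and distinct, because $k'^2>0$ somewhere. We order them so that $b\le k^2\le a$. We do not yet assume $(a,b)\in\Sigma$.

The equation $(\sigma-a)(\sigma-b)=1$ has two real roots, $\sigma_-<b$ and $\sigma_+>a$. Call a function a *coordinate* of $\gamma$ if it equals $\ell(F_4)$ for a constant real or complex linear form $\ell$ on $\mathbb R^{4,1}$.

**Lemma 5.** *The curvature $k$ is a coordinate. If $\sigma\in\{\sigma_-,\sigma_+\}$ and $f''+\sigma f=0$, then*
$$w=|k^2-\sigma|^{1/2}f(\theta),\qquad\text{where}\quad \theta(t)=\int_0^t\frac{du}{\sigma-k(u)^2},$$
*is also a coordinate.*

*Proof.* Every scalar solution $(y_0,\dots,y_4)$ of the linear system (7) has the form $y_j=\ell(F_j)$: choose $\ell$ to match the initial values. So it suffices to exhibit solutions with $y_4=k$ and with $y_4=w$. By (8), the first is
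$$(y_0,\dots,y_4)=\big(Ck-\tfrac12k^3,\ k',\ 0,\ 1,\ k\big).$$

For the second, let $\rho$ be the other root, and put $P=k^2-\sigma$ and $Q=\rho-k^2$. Equations (2) and (8) become
$$k'^2+1=PQ,\qquad k''=k(Q-P),\qquad h=\tfrac12(Q-P-k^2).$$
The function $R=|P|^{1/2}$ satisfies $R'/R=kk'/P$, and hence $R''/R=kk''/P-\sigma k'^2/P^2$. Since $R^2\theta'$ is constant,
$$w''=\Big(\frac{R''}R-\frac{\sigma}{P^2}\Big)w=\frac{kk''-\sigma Q}{P}\,w=(Q-k^2)\,w. \tag{9}$$
Now take
$$(y_0,\dots,y_4)=\big(\tfrac12(P+Q-k^2)w,\ \ w',\ \ Pw'-kk'w,\ \ kQw-k'w',\ \ w\big).$$
The first three equations of (7) follow from (9) and the constancy of $P+Q$. The last two are
$$y_2'=kk'w'+(1-k^2Q)w=y_4-ky_3,\qquad y_3'=kPw'-k^2k'w=ky_2. \qquad∎$$

Equation (9) is Lamé's equation, and $w$ is its classical solution in Hermite's form [WW, Ch. XXIII]. In [M1, MN] these functions are obtained by diagonalizing the momentum.

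### Step 1. Every string is equivalent to some $\gamma_{a,b}$ with $(a,b)\in\Sigma$

If $\gamma$ is closed, its frame is periodic, so all its coordinates are bounded. Apply Lemma 5 with $\sigma=\sigma_-$. The function $k^2-\sigma_-$ lies between two positive constants, so $\theta$ maps $\mathbb R$ onto $\mathbb R$. Hence every solution of $f''+\sigma_-f=0$ is bounded, which forces $\sigma_->0$.

It follows that $b>0$ and $ab=1+\sigma_-\sigma_+>1$. Thus $(a,b)\in\Sigma$, with $\sigma_+=\mu^2$ and $\sigma_-=\nu^2$. Since $k^2\ge b>0$, we may assume after a reflection that $k>0$. Moving $t=0$ to a maximum of $k$ then gives $k=k_{a,b}$.

### Step 2. The normal form

Let $(a,b)\in\Sigma$ and $\gamma=\gamma_{a,b}$. By Lemma 5, there are linear forms $\ell_0$ (real) and $\ell_1,\ell_2$ (complex) with
$$\ell_0(F_4)=k,\qquad \ell_1(F_4)=w_1,\qquad \ell_2(F_4)=w_2 .$$
The curvatures have period $\omega$, so $F(t+\omega)=MF(t)$ for a constant Lorentz transformation $M$. The vectors $F_4(t)$ span $\mathbb R^{4,1}$, by (7) and $k\ne0$. Shifting $t$ by $\omega$ therefore gives
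$$\ell_0\circ M=\ell_0,\qquad \ell_1\circ M=e^{2\pi iq_1}\ell_1,\qquad \ell_2\circ M=e^{-2\pi iq_2}\ell_2 .$$

By Theorem 2, $q\in\Omega$. Hence $q_1+q_2\le\sqrt2\,|q|<1$, and so $0<q_2<1-q_1<\frac12$. The five eigenvalues $1,e^{\pm2\pi iq_1},e^{\pm2\pi iq_2}$ are therefore distinct. It follows that $\ell_0,\ell_1,\bar\ell_1,\ell_2,\bar\ell_2$ form a basis of the complex linear forms, and that the Lorentz form, being $M$-invariant, equals
$$c_0\ell_0^2+c_1|\ell_1|^2+c_2|\ell_2|^2$$
for some constants $c_j$. Since $F_4$ is null,
$$c_0k^2+c_1(\mu^2-k^2)+c_2(k^2-\nu^2)=0 .$$
As $k$ is not constant, $(c_0,c_1,c_2)$ is proportional to $(\nu^2-\mu^2,\ \nu^2,\ \mu^2)$.

So $(\sqrt{\mu^2-\nu^2}\,\ell_0,\ \nu\ell_1,\ \mu\ell_2)$ are standard Lorentz coordinates, up to a common factor. They identify the Möbius sphere conformally with the unit sphere of $\mathbb C^2$, and $\gamma$ with the curve
$$Z=(Z_1,Z_2)=\frac{(\nu w_1,\ \mu w_2)}{\sqrt{\mu^2-\nu^2}\;k}. \tag{10}$$
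Since $Z_2\neq0$, this curve avoids the pole $(-1,0)$ of the stereographic projection
$$(Z_1,Z_2)\longmapsto\frac{\sqrt2\,(\operatorname{Re}Z_2,\ \operatorname{Im}Z_2,\ \operatorname{Im}Z_1)}{1+\operatorname{Re}Z_1}. \tag{11}$$
Its projection is exactly the curve in (B).

### Step 3. The closing condition

In (10), $|Z_1|$ determines $k$. Hence every period of $Z$ has the form $j\omega$ with $j\in\mathbb Z$. Moreover,
$$Z(t+j\omega)=\big(e^{2\pi ijq_1}Z_1(t),\ e^{-2\pi ijq_2}Z_2(t)\big). \tag{12}$$
So $\gamma_{a,b}$ is closed if and only if $q(a,b)\in\mathbb Q^2$. In that case its least period is $n\omega$, and $M$ has order $n$.

### Step 4. Different parameters give inequivalent strings

Suppose that two strings $\gamma$ and $\tilde\gamma$ have the same image. We claim that
$$\tilde\gamma(t)=\gamma(\pm t+t_0) \tag{13}$$
for some $t_0$. The image of $\gamma$ is a finite union of compact embedded arcs. Their preimages under $\tilde\gamma$ are finitely many closed sets covering $\mathbb R$, so one of them contains an interval. On that interval (13) holds, because both parameters are conformal arclength. By analyticity it holds everywhere.

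Consequently $a=\max k^2$ and $b=\min k^2$ depend only on the equivalence class.

Steps 1–4 identify the classes of strings with the pairs $(a,b)\in\Sigma$ for which $q(a,b)$ is rational, and they provide the stated representatives. Theorem 2 now gives **(A)** and **(B)**.

### Step 5. Symmetries and linking numbers

Let $A$ be a Möbius transformation preserving the image of the string $Z$. By (13), $AZ(t)=Z(\pm t+t_0)$. Compare the first curvatures of the two sides. Since $k$ has constant sign, $A$ preserves the orientation of $S^3$. Then $k(t_0)=k(0)$, so $t_0\in\omega\mathbb Z$. By uniqueness of the frame, $A$ is determined by the sign and by $t_0$.

All these possibilities occur. The shift by $j\omega$ is realized by the rotation $M^j$ in (12). Since $k$ is even and $\Theta_1,\Theta_2$ are odd, the reversal $t\mapsto-t$ is realized by $(Z_1,Z_2)\mapsto(\bar Z_1,\bar Z_2)$. Thus the symmetries of the oriented curve form the cyclic group $\langle M\rangle$ of order $n$. The symmetries of its image form a dihedral group of order $2n$.

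The projection (11) maps the great circle $\{Z_1=0\}$ to the circle $\{x^2+y^2=2,\ z=0\}$, and $\{Z_2=0\}$ to the $z$-axis. With the orientations in (C), the linking numbers with these two circles are the winding numbers of $Z_1$ and of $\bar Z_2$ around $0$. Over $[0,n\omega]$ these equal
$$\frac{\Theta_1(n\omega)}{2\pi}=nq_1,\qquad -\frac{\Theta_2(n\omega)}{2\pi}=nq_2 .$$
This proves **(C)** and completes the proof of Theorem 1. ∎

## Appendix. The Euler–Lagrange equations

For completeness we rederive Musso's equations (8). Take a compactly supported variation of $\gamma$. Write the conformal arclength element of the varied curves as $e\,dt$, so that their frames satisfy (7) with the right sides multiplied by $e$. A dot denotes the derivative with respect to the variation parameter at $\gamma$, where $e=1$.

Put $V_{ij}=(\dot F_i,F_j)=-V_{ji}$. Equality of mixed partial derivatives gives
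$$V_{02}'=\dot e+hV_{12}+V_{04}-kV_{03},\qquad V_{14}'=-\dot e+V_{04},$$
$$V_{13}'=V_{03}-hV_{34}+kV_{12},\qquad V_{24}'=-kV_{34}-V_{12},\qquad V_{34}'=kV_{24}-V_{13}.$$
Therefore
$$\big(V_{02}-V_{14}+kV_{13}+(h+k^2)V_{24}+k'V_{34}\big)'
=2\dot e+(h'+3kk')V_{24}+(k''-2hk-k^3)V_{34}.$$
The functions $-V_{24}$ and $-V_{34}$ are the normal components of the variation, and they can be chosen freely. So $\int\dot e\,dt$ vanishes for all variations if and only if $h'+3kk'=0$ and $k''=2hk+k^3$. These two equations are equivalent to (8).

## References

[CSW] G. Cairns, R. Sharpe, L. Webb, *Conformal invariants for curves and surfaces in three dimensional space forms*, Rocky Mountain J. Math. 24 (1994), 933–959.

[MMR] M. Magliaro, L. Mari, M. Rigoli, *On the geometry of curves and conformal geodesics in the Möbius space*, Ann. Global Anal. Geom. 40 (2011), 133–165.

[M1] E. Musso, *The conformal arclength functional*, Math. Nachr. 165 (1994), 107–131.

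[M2] E. Musso, *Closed trajectories of the conformal arclength functional*, J. Phys.: Conf. Ser. 410 (2013), 012031.

[M3] E. Musso, *Integrability and closed spacelike extremals of conformal arclength in the Einstein universe*, arXiv:2611.34354 (2026).

[MN] E. Musso, L. Nicolodi, *Quantization of the conformal arclength functional on space curves*, Comm. Anal. Geom. 25 (2017), 209–242; arXiv:1501.04101.

[MS] E. Musso, F. Salis, *The Cauchy–Riemann strain functional for Legendrian curves in the 3-sphere*, Ann. Mat. Pura Appl. (2020), doi:10.1007/s10231-020-00974-7; arXiv:2003.01713.

[S] R. Sulanke, *Submanifolds of the Möbius space II. Frenet formulas and curves of constant curvatures*, Math. Nachr. 100 (1981), 235–247.

[WW] E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
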